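\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IT}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Not every Banach bundle over a Tychonoff space has enough sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a Banach bundle with one-dimensional fibres over the normal, countably compact, first-countable space $\w_1^{\IN}$ which has no non-zero continuous section over any open set. This settles, for Tychonoff base spaces, the existence problem for sections that goes back to Fell. We also prove a converse to the theorem of Douady and dal Soglio-H\'erault: a Tychonoff space of pointwise countable type is locally paracompact if and only if all Banach bundles over it have enough sections. In contrast, each Fell bundle over an arbitrary topological group has enough sections.
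\end{abstract}
\maketitle

Does a continuous section pass through every point of a Banach bundle? When Fell introduced these bundles in 1969, he had to impose this property as a separate hypothesis \cite{F1}. Douady and dal Soglio-H\'erault proved that it holds automatically if the base is paracompact or locally compact (see the appendix to \cite{F2}, and \cite[II.13.19 and Appendix C]{FD}). Hofmann \cite{Ho} treated upper semicontinuous norms over locally paracompact bases, and Lazar \cite{La} strengthened the paracompact case to a selection theorem. The only obvious restriction on the base is complete regularity. Whether it is also sufficient has, as far as we know, remained undecided.

We show that it is not, even for local sections, for one-dimensional fibres, and for a normal countably compact base (Theorem~\ref{main}). Next we prove that in a class of spaces containing all first-countable and all \v Cech-complete Tychonoff spaces, local paracompactness is exactly the right condition on the base (Corollary~\ref{pct}). Finally we show that a multiplication on the bundle can take the place of paracompactness. As a result, Fell bundles over all topological groups have enough sections (Corollary~\ref{fell}).

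We begin with the terminology, which follows \cite{FD} for bundles and \cite{Eng} for general topology. All spaces are Hausdorff, scalars are complex, $\IN=\{1,2,\dots\}$, and $\IT$ is the unit circle with its normalized Haar measure.

\begin{definition}
A {\em Banach bundle} over a space $X$ is a space $B$ with a continuous open surjection $p:B\to X$ and a Banach space structure on each fibre $B_x=p^{-1}(x)$, such that
\begin{itemize}
\item[(B1)] the norm is continuous on $B$;
\item[(B2)] addition is continuous on $\{(b,c)\in B\times B:p(b)=p(c)\}$, and scalar multiplication is continuous on $\IC\times B$;
\item[(B3)] a net $(b_i)$ with $p(b_i)\to x$ and $\|b_i\|\to0$ converges to the zero of $B_x$.
\end{itemize}
A {\em selection} over a set $O\subset X$ is any map $s:O\to B$ with $s(x)\in B_x$ for all $x\in O$, and a {\em section} is a continuous selection. The bundle {\em has enough sections} if each of its points is a value of a section over $X$.
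\end{definition}

If $U$ is open in $X$, then $(U\times\IC)\cup(X\times\{0\})$ is a Banach bundle whose sections are the continuous functions vanishing outside $U$. This is why the base must be completely regular if all bundles over it are to have enough sections.

For a selection $s$ we put $\|s\|_\infty=\sup_x\|s(x)\|$. The {\em width} of a set $N\subset B$ is the supremum of the diameters of the sets $N\cap B_x$. The next two propositions collect standard tools, with proofs for the reader's convenience.

\begin{proposition}\label{p1}
Let $B$ be a Banach bundle over $X$ and let $b\in B_x$.
\begin{enumerate}
\item The point $b$ has open neighborhoods of arbitrarily small width.
\item For each neighborhood $N$ of $b$ there are a neighborhood $N'$ of $b$ and $\delta>0$ such that $c'\in N$ whenever $c\in N'$, $p(c')=p(c)$ and $\|c'-c\|<\delta$.
\item There is a selection $t$ over $X$ that is continuous at $x$ and satisfies $t(x)=b$.
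\item If $X$ is regular, then so is $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $\|c-c'\|$ is continuous and vanishes at $(b,b)$.

(2) Otherwise there are nets $c_i\to b$ and $c_i'\notin N$ with $\|c_i'-c_i\|\to0$. Then $c_i'\to b$ by (B3) and (B2), which is impossible.

(3) Take open neighborhoods $N_1\supset N_2\supset\cdots$ of $b$ such that $N_n$ has width at most $1/n$. By completeness of $B_{x'}$, we can choose $t(x')\in B_{x'}$ in the norm closure of every non-empty set $N_n\cap B_{x'}$. Then $t(x)=b$. Given $N$, take $N'$ and $\delta$ from (2), and $n>1/\delta$. Then $t$ maps the neighborhood $p(N'\cap N_n)$ of $x$ into $N$.

(4) Given $N$, take $N'$ and $\delta$ from (2), with $N'$ open and of width at most $\delta/2$. Let $O$ be a neighborhood of $x$ with $\overline O\subset p(N')$, and let $c$ be the limit of a net $(c_i)$ in $N'\cap p^{-1}(O)$. Pick $c'\in N'$ in the fibre of $c$, and a selection $t$ through $c'$ that is continuous at $p(c)$. Eventually $t(p(c_i))\in N'$, and then $\|c_i-t(p(c_i))\|\le\delta/2$. So $\|c-c'\|\le\delta/2$ and $c\in N$. Thus $N$ contains the closure of $N'\cap p^{-1}(O)$.
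\end{proof}

For a selection $s$ over an open set $O$ and a point $x\in O$ we define the {\em oscillation}
$$\osc(s,x)=\limsup_{x'\to x}\|s(x')-t(x')\|,$$
where $t$ is a selection that is continuous at $x$ and satisfies $t(x)=s(x)$. By (B1) and (B2), the choice of $t$ does not matter. We write $\osc(s)=\sup_{x\in O}\osc(s,x)$. The axioms immediately give the following rules.
\begin{itemize}
\item[(O1)] A selection $s$ is a section if and only if $\osc(s)=0$.
\item[(O2)] If $s$ takes its values in an open set of width at most $\delta$, then $\osc(s)\le\delta$.
\item[(O3)] $\osc(s)\le\osc(s')+2\|s-s'\|_\infty$. In particular, uniform limits of sections are sections.
\item[(O4)] $\osc(\sum_j\varphi_js_j,x)\le\sum_j\varphi_j(x)\osc(s_j,x)$ for finitely many continuous functions $\varphi_j\ge0$ and bounded selections $s_j$ defined near $x$.
\end{itemize}

The averaging argument in the last item below is due to Gleason \cite{Gl}.

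\begin{proposition}\label{p2}
Let $B$ be a Banach bundle over a Tychonoff space $X$.
\begin{enumerate}
\item Suppose that for all $b\in B$ and $\e>0$ there is a section $\sigma$ over a neighborhood of $p(b)$ with $\|\sigma(p(b))-b\|\le\e$. Then $B$ has enough sections.
\item If $B$ has enough sections, then the space $B$ is Tychonoff.
\item If all fibres are one-dimensional and the space $S=\{b\in B:\|b\|=1\}$ is Tychonoff, then $B$ has enough sections.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x=p(b)$. Multiplying $\sigma$ by a bump function at $x$ with small support, we get a section $\tau$ over $X$ with $\|\tau(x)-b\|\le\e$ and $\|\tau\|_\infty\le\|b\|+2\e$. Put $b_0=b$. Applying this to $b_{n-1}$ with $\e=2^{-n}$, choose a section $\tau_n$ and put $b_n=b_{n-1}-\tau_n(x)$. The series $\sum_n\tau_n$ converges uniformly to a section through $b$.

(2) Given a neighborhood $N$ of $b$, take $N'$ and $\delta$ from Proposition~\ref{p1}(2) and a section $\sigma$ through $b$. Let $\varphi:X\to[0,1]$ be continuous, equal to $1$ at $p(b)$ and to $0$ outside $\sigma^{-1}(N')$. The continuous function
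$$c\mapsto\varphi(p(c))\cdot\max\{0,\,1-\|c-\sigma(p(c))\|/\delta\}$$
equals $1$ at $b$ and vanishes outside $N$.

(3) Let $b\in S$. As the circle $\IT b$ is compact, there is a continuous function $f:S\to\IC$ with $f(zb)=z$ for $z\in\IT$. The function $g(c)=\int_\IT\bar zf(zc)\,dz$ is continuous on $S$, $g(b)=1$, and $g(zc)=zg(c)$ for $z\in\IT$. So the continuous map $c\mapsto\overline{g(c)}\,c$ is constant on the fibres of $p|S$. The map $p|S:S\to X$ is open, because $p$ is open and $c\mapsto c/\|c\|$ is continuous off the zero section. Hence $c\mapsto\overline{g(c)}\,c$ induces a section over $X$ through $b$. Its scalar multiples pass through the other points of the fibre.
\end{proof}

The base of our main example is $\w_1^{\IN}$, where $\w_1$ carries the order topology. This space is first-countable and zero-dimensional. It is also normal and countably compact. Indeed, it embeds as a closed subspace into a $\Sigma$-product of two-point spaces (send an ordinal to the characteristic function of the set of its predecessors), and such $\Sigma$-products have both properties \cite{Co}.

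The construction uses the classical fact that there are injections $\rho_\alpha:\alpha\to\w$, for $\alpha<\w_1$, any two of which differ at only finitely many points of their common domain \cite[proof of II.5.9]{Ku}. Such families are known to represent non-zero cohomology classes of $\w_1$ (see \cite{BL}). We place one copy of such a class on each factor of $\w_1^{\IN}$, and let the $n$-th copy rotate the fibres by the angle $2^{-n}$. The angles are summable, so the result is a Banach bundle, but every non-empty open set still contains a whole twisted factor.

\begin{theorem}\label{main}
There is a Banach bundle $B$ with one-dimensional fibres over $X=\w_1^{\IN}$ such that
\begin{enumerate}
\item every section over an open subset of $X$ is identically zero;
\item every continuous function $f:B\to\IR$ satisfies $f(zb)=f(b)$ for all $b\in B$ and $z\in\IT$.
\end{enumerate}
\end{theorem}

\begin{proof}
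Each non-zero limit ordinal $\beta<\w_1$ has a unique representation $\beta=\w\cdot\alpha$. For such $\beta$ put
$$A_\beta=\{\w\cdot\zeta+\rho_\alpha(\zeta)+1:\zeta<\alpha\}\quad\mbox{and}\quad O(\beta)=[0,\beta].$$
For an isolated ordinal $\beta$ put $A_\beta=\emptyset$ and $O(\beta)=\{\beta\}$. Let $\chi_\beta:\w_1\to\{0,1\}$ be the characteristic function of $A_\beta$. The set $A_\beta$ consists of successor ordinals below $\beta$, so $\chi_\beta(\beta)=0$. Moreover, if $\beta'\in O(\beta)$, then
\begin{equation}\label{e1}
\chi_\beta(\xi)-\chi_\beta(\beta')=\chi_{\beta'}(\xi)\quad\mbox{for all $\xi$ in some neighborhood of $\beta'$.}
\end{equation}
This is trivial if $\beta'$ is isolated. If $\beta'$ is a non-zero limit ordinal, then so is $\beta$, and \eqref{e1} holds because $\chi_\beta(\beta')=0$ and $A_\beta\cap\beta'$ differs from $A_{\beta'}$ by a finite set.

For $x,x'\in X$ and $m\in\IN$ put
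$$\Omega_x(x')=\sum_{n=1}^\infty2^{-n}\chi_{x_n}(x'_n),\qquad
O_m(x)=\{x'\in X:x'_n\in O(x_n)\mbox{ for all }n\le m\}.$$
Then $\Omega_x(x)=0$. Applying \eqref{e1} in the first $m$ coordinates and estimating the remaining terms trivially, we get
\begin{equation}\label{e2}
\limsup_{x''\to x'}|\Omega_x(x'')-\Omega_x(x')-\Omega_{x'}(x'')|\le2^{1-m}\quad\mbox{for all }x'\in O_m(x).
\end{equation}

Let $B$ be the set $X\times\IC$, with the obvious projection and the usual operations and norm on the fibres. For $b=(x,\lambda)$ let $t_b(x')=\lambda e^{i\Omega_x(x')}$. For an open set $O\ni x$ and $\delta>0$ let
$$N(b;O,\delta)=\{(x',\lambda')\in B:x'\in O,\ |\lambda'-t_b(x')|<\delta\}.$$
These sets contain $b$ and form a filter base. Choose $m$ with $|\lambda|2^{1-m}\le\delta/2$, and let $b'=(x',\lambda')$ be any point of $N(b;O\cap O_m(x),\delta/2)$. Since
$$t_{b'}(x'')=\lambda'e^{i\Omega_{x'}(x'')}\quad\mbox{and}\quad t_b(x'')=t_b(x')e^{i(\Omega_x(x'')-\Omega_x(x'))},$$
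inequality \eqref{e2} gives
$$\limsup_{x''\to x'}|t_{b'}(x'')-t_b(x'')|\le|\lambda'-t_b(x')|+|\lambda|2^{1-m}<\delta.$$
So $N(b;O,\delta)$ contains some set $N(b';O',\delta')$. This verifies the neighborhood axioms: $B$ has a topology in which the sets $N(b;O,\delta)$ form a base of (not necessarily open) neighborhoods of $b$. In this topology, for any net,
\begin{equation}\label{e3}
(x^j,\lambda^j)\to(x,\lambda)\quad\Longleftrightarrow\quad x^j\to x\ \mbox{ and }\ \lambda^je^{-i\Omega_x(x^j)}\to\lambda.
\end{equation}
It is clear from \eqref{e3} that $B$ is Hausdorff, that $p$ is continuous, and that (B1)--(B3) hold. The map $p$ is open since it sends $N(b;O,\delta)$ onto $O$. Thus $B$ is a Banach bundle.

Both assertions of the theorem will follow from the next claim.

\smallskip
\noindent{\em Claim. Let $k\ne0$ be an integer, let $O\subset X$ be open, and let $g:O\to\IC$ be a function such that
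$\lim_{x'\to x}g(x')e^{ik\Omega_x(x')}=g(x)$ for all $x\in O$. Then $g=0$.}
\smallskip

Suppose that $g(x)\ne0$ for some $x\in O$. The function $|g|$ is continuous, so $g$ has no zeros near $x$. Let $x[\xi]$ be the point obtained from $x$ by replacing its $n$-th coordinate with $\xi$. We can fix $n$ so large that $x[\xi]\in O$ and $g(x[\xi])\ne0$ for all $\xi<\w_1$, and that $\theta=k2^{-n}$ satisfies $|\theta|<1$. Put $u(\xi)=g(x[\xi])/|g(x[\xi])|$. As $\Omega_{x[\beta]}(x[\xi])=2^{-n}\chi_\beta(\xi)$, we have
$$\lim_{\xi\to\beta}u(\xi)e^{i\theta\chi_\beta(\xi)}=u(\beta)\quad\mbox{for all }\beta<\w_1.$$
Let $\eta=\frac13|e^{i\theta}-1|>0$. The Pressing Down Lemma yields an ordinal $\gamma<\w_1$ and an unbounded set $L\subset\w_1$ of limit ordinals above $\gamma$ such that
\begin{equation}\label{e4}
|u(\xi)e^{i\theta\chi_\beta(\xi)}-u(\beta)|<\eta\quad\mbox{whenever $\beta\in L$ and $\gamma<\xi\le\beta$.}
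\end{equation}
Take $\beta=\w\cdot\alpha<\beta'=\w\cdot\alpha'$ in $L$. Since $\chi_{\beta'}(\beta)=0$, \eqref{e4} gives $|u(\beta)-u(\beta')|<\eta$. Using \eqref{e4} twice more, we get
$$|e^{i\theta\chi_\beta(\xi)}-e^{i\theta\chi_{\beta'}(\xi)}|<3\eta=|e^{i\theta}-1|\quad\mbox{for }\gamma<\xi<\beta.$$
So $A_\beta$ and $A_{\beta'}$ coincide on the interval $(\gamma,\beta)$, which implies that $\rho_\alpha$ and $\rho_{\alpha'}$ coincide on $(\gamma,\alpha)$. Hence the restrictions $\rho_\alpha|(\gamma,\alpha)$, for $\w\cdot\alpha\in L$, combine into an injection of the uncountable set $(\gamma,\w_1)$ into $\w$. This contradiction proves the Claim.
\smallskip

If $x\mapsto(x,g(x))$ is a section over an open set, then by \eqref{e3} the function $g$ satisfies the hypothesis of the Claim with $k=-1$. This proves (1).

For (2) we may assume that $f$ is bounded. Fix $R>0$ and an integer $k\ne0$, and put $g(x)=\int_\IT f(x,Rz)z^{-k}\,dz$. If a sequence $(x^j)$ converges to $x$, then \eqref{e3} and dominated convergence give
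$$g(x^j)e^{ik\Omega_x(x^j)}=\int_\IT f\big(x^j,Rze^{i\Omega_x(x^j)}\big)z^{-k}\,dz\longrightarrow g(x).$$
Since $X$ is first-countable, the Claim applies and $g=0$. So all Fourier coefficients of non-zero index of the continuous function $z\mapsto f(x,Rz)$ vanish, and this function is constant.
\end{proof}

\begin{remark}
The bundle of Theorem~\ref{main} is a Hilbert bundle of constant finite dimension that is not trivial over any non-empty open set. Its total space is regular by Proposition~\ref{p1}(4), but not functionally Hausdorff. Since its norm is continuous, it is also a counterexample in the wider class of upper semicontinuous bundles considered in \cite{Ho}.
\end{remark}

We turn to the question of which bases carry bundles without enough sections. The bundle in the next proof is a variant of the $\ell_1$-valued map that Michael \cite{Mi} used to derive paracompactness from his selection property. Here the fibres are linear subspaces, and they shrink to a line over a zero-set.

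\begin{theorem}\label{nec}
Let $X$ be a Tychonoff space over which every Banach bundle has enough sections. Let $h:X\to[0,1]$ be continuous, let $K\subset h^{-1}(0)$ be compact, and put $C=X\setminus h^{-1}(0)$. Then for each open cover $\U$ of $C$ there is an open set $O\supset K$ such that the cover $\{U\cap O:U\in\U\}$ of the space $C\cap O$ has a locally finite open refinement.
\end{theorem}

\begin{proof}
The members of $\U$ are understood to be subsets of $C$. Let $E=\IC\oplus\ell_1(\U)$, and let $\mathbf 1_U$, $U\in\U$, be the unit vectors of $\ell_1(\U)$. For $x\in X$ consider the closed subspace
$$E_x=\Big\{(\lambda,v)\in E:\ v(U)=0\mbox{ whenever }x\notin U,\ \mbox{ and }\sum_{U\in\U}v(U)=h(x)\lambda\Big\}.$$
Give $B=\bigcup_{x\in X}\{x\}\times E_x$ the topology inherited from $X\times E$. Conditions (B1)--(B3) are obvious. To see that $p$ is open, fix $(\lambda,v)\in E_x$ and $\e>0$. We must find, for all $x'$ near $x$, a vector of $E_{x'}$ within distance $\e$ of $(\lambda,v)$.

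If $h(x)=0$, then $v=0$. We take $(\lambda,0)$ when $h(x')=0$, and $(\lambda,h(x')\lambda\mathbf 1_U)$ with any $U\ni x'$ when $h(x')>0$. If $h(x)>0$, fix $U_0\in\U$ containing $x$. Moving a small tail of $v$ to the coordinate $U_0$, we get a finitely supported $v'$ with $(\lambda,v')\in E_x$ and $\|v-v'\|<\e/2$. For $x'$ near $x$ we take $(\lambda,v'+(h(x')-h(x))\lambda\mathbf 1_{U_0})$. Thus $B$ is a Banach bundle.

For each $x\in K$ there is a section through $(x,(1,0))$. By compactness, there are finitely many sections $x\mapsto(x,(\lambda_j(x),v_j(x)))$ such that the open set $O=\{x:\sum_j|\lambda_j(x)|>0\}$ contains $K$. As $\|v_j(x)\|\ge h(x)|\lambda_j(x)|$, the continuous function $W=\sum_j\|v_j(\cdot)\|$ is positive on $C\cap O$. So the functions
$$\psi_U(x)=\frac1{W(x)}\sum_j|v_j(x)(U)|,\qquad U\in\U,$$
form a partition of unity on $C\cap O$, and $\psi_U$ vanishes outside $U$. An open cover with a subordinate partition of unity has a locally finite open refinement \cite[5.1.8]{Eng}.
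\end{proof}

\begin{corollary}\label{disc}
Let $X$, $h$, $K$, $C$ be as in Theorem~\ref{nec}. Let $(F_n)$ be a discrete sequence of closed subsets of the space $C$ such that each neighborhood of $K$ contains all but finitely many $F_n$. Then all but finitely many $F_n$ are paracompact.
\end{corollary}

\begin{proof}
Otherwise, passing to a subsequence, we may assume that each space $F_n$ has an open cover $\U_n$ with no locally finite open refinement. The sets $U\cup(C\setminus\bigcup_mF_m)$, where $U\in\bigcup_n\U_n$, form an open cover of $C$. The set $O$ given by Theorem~\ref{nec} contains some $F_n$. The trace of the resulting refinement on $F_n$ is a locally finite open refinement of $\U_n$, a contradiction.
\end{proof}

A space is {\em of pointwise countable type} if each of its points lies in a compact set with a countable neighborhood base. It is {\em locally paracompact} if each of its points has a paracompact closed neighborhood.

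\begin{corollary}\label{pct}
A Tychonoff space $X$ of pointwise countable type is locally paracompact if and only if every Banach bundle over $X$ has enough sections.
\end{corollary}

\begin{proof}
If $X$ is locally paracompact, apply the theorem of Douady and dal Soglio-H\'erault over a paracompact neighborhood of $p(b)$, and then Proposition~\ref{p2}(1).

For the converse, fix $x\in X$ and a compact set $K\ni x$ with a neighborhood base $(O_n)_{n\in\IN}$. Choose continuous functions $h_n:X\to[0,1]$ equal to $0$ on $K$ and to $1$ outside $O_n$, and put $h=\sum_n2^{-n}h_n$. Then $h^{-1}(0)=K$, and the sets $h^{-1}([0,2^{-n}))$ form a neighborhood base of $K$. Let $R_n=h^{-1}([2^{-n-1},2^{-n}])$. Corollary~\ref{disc}, applied to $(R_{2n})$ and to $(R_{2n+1})$, gives $m$ such that $R_n$ is paracompact for all $n\ge m$.

Consider an open cover of the closed neighborhood $D=h^{-1}([0,2^{-m}])$ of $x$. Finitely many of its members cover $K$, and hence cover $h^{-1}([0,2^{-l}))$ for some $l>m$. The rest of $D$ is the union of the closed paracompact sets $R_m,\dots,R_{l-1}$. So the cover has a locally finite refinement. As $D$ is regular, it is paracompact by \cite[5.1.11]{Eng}.
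\end{proof}

For countable powers no assumption on the type is needed.

\begin{corollary}\label{pow}
For a Tychonoff space $Y$, the power $Y^{\IN}$ is paracompact if and only if every Banach bundle over $Y^{\IN}$ has enough sections. In particular, there is a Banach bundle over $\IR^{\w_1}$ without enough sections.
\end{corollary}

\begin{proof}
One implication is the theorem of Douady and dal Soglio-H\'erault. For the other, suppose that $Z=Y^{\IN}$ is not paracompact, and identify $Y^{\IN}$ with $Z^{\IN}$. Choose points $z,z'\in Z$ and a continuous function $g:Z\to[0,1]$ with $g(z)=0$ and $g(z')=1$. Put $h(x)=\sum_n2^{-n}g(x_{2n})$ and $K=\{(z,z,\dots)\}$. Let $F_n$ consist of the points $x\in Z^{\IN}$ with $x_{2n}=z'$ and $x_j=z$ for all $j\notin\{2n,2n+1\}$. Each $F_n$ is a closed copy of $Z$ on which $h=2^{-n}$, and the sets $F_n$ converge to $K$. By Corollary~\ref{disc}, some Banach bundle over $Z^{\IN}$ does not have enough sections.

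Finally, $\IR^{\w_1}$ is homeomorphic to its countable power and is not normal \cite{St}.
\end{proof}

\begin{problem}
Is the necessary condition in Theorem~\ref{nec} also sufficient for every Banach bundle over an arbitrary Tychonoff space to have enough sections?
\end{problem}

Corollary~\ref{pow} shows that it does not help if the base is a topological group. We now show that it does help if the multiplication lifts to the bundle. Let $G$ be a group with unit $e$, carrying a topology in which the multiplication is continuous. A {\em Banach algebraic bundle} over $G$ is a Banach bundle $B$ with a continuous associative multiplication that maps $B_x\times B_y$ bilinearly into $B_{xy}$ and satisfies $\|bc\|\le\|b\|\,\|c\|$; see \cite[VIII.2]{FD}.

Like Douady and dal Soglio-H\'erault, we obtain a section as a limit of selections with smaller and smaller oscillation. The difference is that all the local pieces used at a given step are translates of a single selection. For this reason only covers by left translates of one neighborhood have to be refined.

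\begin{theorem}\label{alg}
Let $B$ be a Banach algebraic bundle over a topological group $G$. If each $b\in B$ lies in the norm closure of the set $bB_e$, then $B$ has enough sections.
\end{theorem}

\begin{proof}
Fix $b\in B$ and $\e>0$, and put $a_0=b$. Suppose that $a_0,\dots,a_n$ have been chosen. Put
$$C_j=\|a_j\|+1\quad(j\le n),\qquad\delta_n=\frac{\e}{2^{n+1}C_0\cdots C_{n-1}},$$
the empty product being $1$. Choose an open neighborhood $M_n$ of $a_n$, of width at most $\delta_n$, on which the norm is at most $C_n$. By Proposition~\ref{p1}(2), $M_n$ contains a ball around $a_n$ in its fibre. So the hypothesis provides $a_{n+1}\in B_e$ with $a_na_{n+1}\in M_n$. This completes the recursion.

By continuity of the multiplication there are open sets $N_n$ such that
$$a_n\in N_n\subset M_n\quad\mbox{and}\quad N_nN_{n+1}\subset M_n\quad\mbox{for all }n\ge0.$$
The sets $U_n=p(N_n)$ are open, and $e\in U_n$ for $n\ge1$. Let $s_n$ be a selection over $U_n$ with values in $N_n$, and arrange that $s_0(p(b))=b$. By (O2), $\osc(s_n)\le\delta_n$.

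For each $n\ge0$ there is a continuous left-invariant pseudometric on $G$ whose open unit ball at $e$ is contained in $U_{n+1}$ \cite[3.3.9]{AT}. Stone's theorem \cite{St}, applied to $U_n$ with this pseudometric, gives a locally finite partition of unity $(\varphi^n_y)_{y\in U_n}$ on $U_n$ such that the closed support of $\varphi^n_y$ lies in $yU_{n+1}$. For a bounded selection $t$ over $U_{n+1}$ define a selection $P_nt$ over $U_n$ by
$$(P_nt)(x)=\sum_{y\in U_n}\varphi^n_y(x)\,s_n(y)\,t(y^{-1}x),$$
where the terms with $\varphi^n_y(x)=0$ are omitted. The operator $P_n$ is linear, and
\begin{equation}\label{e5}
\|P_nt\|_\infty\le C_n\|t\|_\infty,\qquad\osc(P_nt)\le C_n\osc(t),\qquad\|P_ns_{n+1}-s_n\|_\infty\le\delta_n.
\end{equation}
The first inequality is clear. For the second, observe that if a selection $r$ is continuous at $y^{-1}x$, then $x'\mapsto s_n(y)r(y^{-1}x')$ is continuous at $x$. Hence the selection $x'\mapsto s_n(y)t(y^{-1}x')$ over $yU_{n+1}$ has oscillation at most $C_n\osc(t)$, and (O4) applies. The third inequality holds because $s_n(x)$ and all the vectors $s_n(y)s_{n+1}(y^{-1}x)$ belong to $M_n\cap B_x$.

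Consider the selections $\sigma_0=s_0$ and $\sigma_n=P_0\cdots P_{n-1}s_n$ over $U_0$. By \eqref{e5} and the choice of $\delta_n$,
$$\|\sigma_{n+1}-\sigma_n\|_\infty\le2^{-n-1}\e\quad\mbox{and}\quad\osc(\sigma_n)\le2^{-n-1}\e.$$
So $(\sigma_n)$ converges uniformly to a selection $\sigma$, which is a section by (O3) and (O1). Moreover, $\|\sigma(p(b))-b\|\le\e$. Since $G$ is Tychonoff, Proposition~\ref{p2}(1) completes the proof.
\end{proof}

In a {\em Fell bundle} (a $C^*$-algebraic bundle in the terminology of \cite[VIII.16]{FD}) the fibre $B_e$ is a $C^*$-algebra. If $(u_j)$ is its approximate unit, then
$\|b-bu_j\|^2=\|(1-u_j)b^*b(1-u_j)\|\to0$ for every $b\in B$. Thus Theorem~\ref{alg} and Proposition~\ref{p2}(2) give the following statement, with no assumption of local compactness, paracompactness or saturation.

\begin{corollary}\label{fell}
Each Fell bundle over a topological group has enough sections, and its total space is Tychonoff.
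\end{corollary}

The pseudometrics in the proof of Theorem~\ref{alg} depend on the continuity of inversion. For line bundles this can be avoided by means of the theorem of Banakh and Ravsky \cite{BR}, which says that a regular paratopological group (a group with continuous multiplication) is completely regular.

\begin{corollary}\label{para}
Let $B$ be a Banach algebraic bundle over a regular paratopological group $G$. If all fibres are one-dimensional and $\|bc\|=\|b\|\,\|c\|$ for all $b,c\in B$, then $B$ has enough sections.
\end{corollary}

\begin{proof}
Multiplication by an element of $S=\{b\in B:\|b\|=1\}$, on either side, maps fibres isometrically onto fibres, and so permutes $S$. Hence the semigroup $S$ is a group. Its multiplication is continuous, and it is regular by Proposition~\ref{p1}(4). By \cite{BR}, both $G$ and $S$ are Tychonoff, and Proposition~\ref{p2}(3) applies.
\end{proof}

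\begin{remark}
The hypothesis of Theorem~\ref{alg} cannot be dropped: the bundle over $\IR^{\w_1}$ from Corollary~\ref{pow} becomes a Banach algebraic bundle if all products are declared to be zero. The total space of this bundle is a subspace of the product of $\IR^{\w_1}$ and a Banach space, so it is Tychonoff. Therefore the converse of Proposition~\ref{p2}(2), which holds for line bundles, fails for Banach bundles in general.
\end{remark}

\end{document}
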